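\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{On nilpotency of small profinite groups and rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Problem}[Theorem]{Problem}
\newcommand{\Fp}{{\mathbb F}_{p}}

\begin{document}
\maketitle

\begin{abstract} We prove that every small profinite ring has an open nilpotent ideal, and that every solvable small profinite group has an open nilpotent subgroup. This settles two conjectures of Krupi\'nski and Wagner. The second is the middle one of their three steps towards Newelski's conjecture that small profinite groups are abelian-by-finite.
\end{abstract}

\section{Introduction and preliminaries}
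Let $G$ be the inverse limit of a sequence of finite groups, and let $\Gamma$ be the group of automorphisms of the inverse system. Newelski \cite{Newelski} proposed treating the $\Gamma$-orbits on $G^{k}$ as complete types, and called $G$ {\em small} when there are only countably many of them for each $k$. He showed that a small profinite group is locally finite, and conjectured that it has an open abelian subgroup. Wagner \cite{Wagner} proved this under $m$-stability, the counterpart of superstability in this setting. Krupi\'nski and Wagner \cite{KW} broke the general conjecture into three steps:
\begin{enumerate}
\item[(A)] a small profinite group is solvable-by-finite,
\item[(B)] a solvable-by-finite small profinite group is nilpotent-by-finite,
\item[(C)] a nilpotent-by-finite small profinite group is abelian-by-finite.
\end{enumerate}
Their parallel conjectures for a small profinite ring ask in turn for an open ideal which is nil, nilpotent, and of square zero. They proved the first of these, with bounded nil exponent. Dobrowolski and Krupi\'nski \cite{DK} later obtained such a bound for the Jacobson radical of any locally finite profinite ring. To our knowledge, (B) and the passage from nil to nilpotent have been known only under extra hypotheses such as stability (\cite{Wagner}, \cite{KW}, \cite{KW2}).

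There are first order analogues. Cherlin \cite{Cherlin} proved that $\omega$-categorical nil rings are nilpotent, and Archer and Macpherson \cite{AM} used this to study solvable $\omega$-categorical groups. For rings with $NIP$ see \cite{Krupinski} and \cite{DDT}. These results do not apply here: nothing is assumed about the first order theory, and an infinite profinite group already has infinitely many $\Gamma$-orbits on singletons.

We prove:
\begin{Theorem}\label{main}
\begin{enumerate}
\item Every small profinite ring has an open nilpotent ideal.
\item Every solvable-by-finite small profinite group has an open nilpotent subgroup.
\end{enumerate}
\end{Theorem}

The rings need not be commutative. The proof needs countably many orbits only on triples in (1), and on quadruples in (2). We do not prove (A) or (C), and we comment on them at the end.

The method is taken from Haskel and Pillay (\cite{HP}, Lemma 2.1 and Corollary 2.2), and has its roots in \cite{BS} and \cite{Shelah}. They show that in an $NIP$ theory there is no indiscernible sequence of elements $g_{i}$ and type-definable subgroups $H_{j}$ with $g_{i}\in H_{j}\leftrightarrow i\neq j$, because the subproducts of the $g_{i}$ would witness the independence property. When $g_{i}\to 1$ in a profinite group we can form infinite subproducts, and smallness takes the place of $NIP$. The work lies in producing the forbidden configuration over a {\em finite} set of parameters. We will use two parameters $y,z$, and the $H_{j}$ will come from eigenvalues of the pencil $y-\lambda z$. The device of storing unboundedly much information in a few sums of mutually annihilating products goes back to Cherlin. That (B) reduces to a statement about rings is due to Krupi\'nski and Wagner; we include a proof.

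Rings are associative and need not have a unit, and ideals are two-sided. We write $(x)$ for the ideal generated by $x$. A profinite group $G$ always comes with a fixed descending sequence $(G_{n}:n<\omega)$ of open normal subgroups with trivial intersection. Likewise a profinite ring $R$ comes with a sequence $(R_{n}:n<\omega)$ of open ideals.

\begin{Definition} Let $G$ be a profinite group or ring, and let $\Gamma$ be the group of those automorphisms of $G$ which preserve every $G_{n}$. Then $G$ is small if $\Gamma$ has countably many orbits on $G^{k}$ for each $k<\omega$. For a finite tuple $c$, ``orbit over $c$'' and ``invariant over $c$'' refer to the stabilizer $\Gamma_{c}$. If no tuple is mentioned they refer to $\Gamma$.
\end{Definition}

One often allows a closed subgroup in place of $\Gamma$. A structure which is small in that sense is small in ours. Note that $\Gamma$ is compact and acts continuously, so orbits over $c$ are closed.

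\begin{Remark}\label{basic} Let $G$ be small.
\newline
(i) There are countably many orbits on $G^{k}$ over any finite tuple.
\newline
(ii) Closed invariant subgroups, and quotients by closed invariant normal subgroups, are small for the induced sequences. Similarly for rings and ideals.
\newline
(iii) (\cite{Newelski}) The closed subgroup or subring generated by a finite tuple $c$ is finite. Indeed it is fixed pointwise by $\Gamma_{c}$, hence countable, and a countable compact group is finite.
\end{Remark}

\section{Proof of Theorem 1.1}

We begin with the chain condition. The first lemma says that in a convergent sequence, finitely many terms absorb all the late ones. In this lemma and its corollary, $G$ is a small profinite group or the additive group of a small profinite ring, and $c$ is a finite tuple from $G$.

\begin{Lemma}\label{absorb} Let $(g_{i}:i<\omega)$ be a sequence in $G^{k}$ converging to the identity. Then there are $n<\omega$ and $I\subseteq\{0,\ldots,n-1\}$ such that, putting $d_{I}=\prod_{i\in I}g_{i}$, the tuples $d_{I}$ and $d_{I}g_{j}$ are in the same orbit over $c$ for every $j\geq n$.
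\end{Lemma}
\begin{proof} For any $X\subseteq\omega$ let $d_{X}=\prod_{i\in X}g_{i}$, with the factors in increasing order. Modulo each $G_{m}$ almost all the $g_{i}$ are trivial. So the product converges, and $X\mapsto d_{X}$ is continuous on $2^{\omega}$. The preimages of the orbits over $c$ are countably many closed sets covering $2^{\omega}$. By Baire's theorem one of them contains a basic open set $\{X: X\cap\{0,\ldots,n-1\}=I\}$. This set contains $I$, and also $I\cup\{j\}$ for $j\geq n$.
\end{proof}

\begin{Corollary}\label{chain} Let $(H_{j}:j<\omega)$ be subgroups of $G$, invariant over $c$.
\newline
(i) If $g_{i}\to 1$, and $g_{i}\in H_{j}$ whenever $i<j$, then $g_{j}\in H_{j}$ for all large $j$.
\newline
(ii) If the $H_{j}$ form an ascending chain, then the chain is eventually constant.
\end{Corollary}
\begin{proof} (i) Take $n$ and $I$ from Lemma \ref{absorb}, and let $j\geq n$. Then $d_{I}\in H_{j}$. By invariance $d_{I}g_{j}\in H_{j}$, and so $g_{j}\in H_{j}$.

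(ii) Otherwise every $H_{j}$ has infinite index in $H=\bigcup_{j}H_{j}$. As $H\cap G_{j}$ has finite index in $H$, we can pick $g_{j}\in (H\cap G_{j})\setminus H_{j}$. After passing to a subsequence, $g_{i}\in H_{j}$ for $i<j$. This contradicts (i).
\end{proof}

Part (ii) is known (see \cite{Newelski}, \cite{Wagner}). In (i) we need only one triangular half of the pattern $i\neq j$. In \cite{HP} the other half is supplied by stability, and here convergence does that job.

We will quote four classical results.
\begin{Fact}\label{classical}
(i) (Levitzki \cite{Levitzki}) Let $R$ be an algebra over a field, satisfying a nontrivial polynomial identity. If $R$ has no nonzero ideal of square zero, then it has no nonzero nil ideal.
\newline
(ii) (Regev \cite{Regev}) For any algebra $R$ over a field which satisfies a nontrivial polynomial identity, there is a constant $D$ such that for all $N$ the space of multilinear polynomials in $N$ given variables has dimension at most $D^{N}$ modulo the identities of $R$.
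\newline
(iii) (Kaplansky \cite{Kaplansky}) A compact Hausdorff ring with zero Jacobson radical is a topological direct product of finite simple rings.
\newline
(iv) (P. Hall \cite{Hall}) If $N$ is normal in $H$, and both $N$ and $H/N'$ are nilpotent, then $H$ is nilpotent of class bounded in terms of the classes of $N$ and $H/N'$.
\end{Fact}

For a profinite ring $R$, let $J_{m}$ be the $(m+1)$st power of the ideal $R_{m}$. The $J_{m}$ form a descending chain of invariant ideals, and every power of every open ideal contains one of them. So Theorem \ref{main}(1) says that some $J_{m}$ is zero. Call $x\in R$ {\em null} if $(x)(x)=0$.

\begin{Lemma}\label{critical} If Theorem \ref{main}(1) fails, then there is a nonzero small profinite ring $R$ with the following properties.
\begin{enumerate}
\item[(a)] Every $J_{m}$ is nonzero, and every nonzero closed invariant ideal contains some $J_{m}$.
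\item[(b)] The product of two nonzero invariant ideals is nonzero.
\item[(c)] For some prime $p$, $R$ is an $\Fp$-algebra satisfying a nontrivial polynomial identity.
\item[(d)] $R$ has a nonzero null element.
\end{enumerate}
\end{Lemma}
\begin{proof} Start with any counterexample $R$. By Remark \ref{basic}(iii), the closed sets $\{x:x^{r}=x^{s}\}$, for $1\leq r<s$, cover $R$. So one of them contains a coset $x_{0}+R_{m}$. Taking the $s$-fold finite difference of $x^{s}-x^{r}$ at $x_{0}$ gives
$$\sum_{\sigma\in Sym(s)}t_{\sigma(1)}\cdots t_{\sigma(s)}=0$$
for all $t_{1},\ldots,t_{s}\in R_{m}$. As $R_{m}$ is still a counterexample, we may assume that this identity holds in $R$.

By Corollary \ref{chain}(ii) there is an ideal which is maximal among the closed invariant ideals containing no $J_{m}$. Replace $R$ by the quotient. Then (a) holds. If two nonzero invariant ideals had zero product then so would their closures. By (a) some $J_{m}$ would then have square zero, making some $J_{m'}$ zero. This gives (b). In particular a nonzero invariant ideal has zero left and right annihilators, since these are invariant ideals too.

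By Remark \ref{basic}(iii), $R$ has an element of prime additive order $p$. The invariant ideals $\{x:px=0\}$ and $pR$ have zero product, so $pR=0$. This gives (c).

Suppose (d) fails. An element of the Jacobson radical is nilpotent modulo each $R_{m}$ and has only finitely many distinct powers, so it is nilpotent. By Fact \ref{classical}(i) the radical is zero, and by Fact \ref{classical}(iii) $R$ is a product of finite simple rings. Choose $m$ with $R_{m}\neq R$. Being closed, $R_{m}$ fails to contain one of the simple factors. It then meets that factor trivially, and so is annihilated by it. As $R_{m}\neq 0$, this contradicts (b).
\end{proof}

Fix $R$ as in Lemma \ref{critical} until the end of the proof of Theorem \ref{main}(1). For $d\geq 1$, let $S_{d}$ be the set of those $a\in R$ for which there are $u_{1},\ldots,u_{d},v_{1},\ldots,v_{d}\in R$ with
$$u_{i}v_{i}=a\quad\mbox{for all } i,\qquad u_{i}v_{l}=0\quad\mbox{for all } i\neq l.$$
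Both $S_{d}$ and the set of null elements are invariant, and closed under multiplication by elements of $R$ on either side. So their additive spans are invariant ideals.

\begin{Lemma}\label{split} For every $d$, $S_{d}$ contains a nonzero element.
\end{Lemma}
\begin{proof} For $d=1$ this holds by (b). Also $S_{d+1}\subseteq S_{d}$. So it suffices to pass from $d$ to $2d$.

Assume $S_{d}\neq\{0\}$. By (b) and (d), the product of some null element with some element of $S_{d}$ is nonzero. So the null elements of $S_{d}$ span a nonzero invariant ideal $M$. For large $n$ we have $n!>D^{2n-1}$, with $D$ as in Fact \ref{classical}(ii). Hence $M$ satisfies an identity
$$\sum_{\sigma\in Sym(n)}c_{\sigma}\,x_{\sigma(1)}w_{1}x_{\sigma(2)}w_{2}\cdots w_{n-1}x_{\sigma(n)}=0$$
in which the $c_{\sigma}\in\Fp$ are not all zero. Take $n$ minimal. Then $n\geq 2$, as $M\neq 0$. Grouping terms according to $\sigma(1)$, we write the identity as
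$$(*)\qquad \sum_{i=1}^{n}x_{i}w_{1}f_{i}=0,$$
where $f_{i}$ is a polynomial of the same shape in the variables $x_{l}$ ($l\neq i$) and $w_{2},\ldots,w_{n-1}$. After renumbering, $f_{1}$ has a nonzero coefficient. By minimality of $n$ it takes a nonzero value on $M$. The right annihilator of $M$ is zero, so $x_{1}w_{1}f_{1}$ also takes a nonzero value on $M$. By multilinearity it does so at null elements of $S_{d}$. Fix such values for all the variables, and put $a=x_{1}w_{1}f_{1}\neq 0$.

For $l\neq i$ we have $f_{i}\in (x_{l})$, and so $x_{l}w_{1}f_{i}=0$. Put
$$q_{0}=x_{1},\qquad r_{0}=f_{1},\qquad q_{1}=\sum_{i\geq 2}x_{i},\qquad r_{1}=-\sum_{i\geq 2}f_{i}.$$
Then $q_{0}w_{1}r_{1}=q_{1}w_{1}r_{0}=0$, while $q_{0}w_{1}r_{0}=q_{1}w_{1}r_{1}=a$ by $(*)$. Let $u_{i},v_{i}$ witness that $w_{1}\in S_{d}$. Then the elements $q_{\epsilon}u_{i}$ and $v_{i}r_{\epsilon}$, indexed by $(\epsilon,i)\in\{0,1\}\times\{1,\ldots,d\}$, witness that $a\in S_{2d}$.
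\end{proof}

Let $\kappa,\kappa'\in R\cup\{1\}$, where $1$ is a formally adjoined unit. Call the pair $(\kappa,\kappa')$ {\em good} if $\kappa M\kappa'\neq 0$ for every nonzero invariant ideal $M$. For example $(1,1)$ is good. By (a) and continuity, if $(\kappa,\kappa')$ is not good then $\kappa J_{m}\kappa'=0$ for some $m$.

\begin{Lemma}\label{good} Let $(\kappa,\kappa')$ be good, and let $S$ be a set whose additive span is a nonzero invariant ideal $M$. Then there are $s,s'\in S$ such that $(\kappa s,\kappa')$ is good and $(\kappa,s'\kappa')$ is good.
\end{Lemma}
\begin{proof} The subgroups $H_{m}=\{t\in R:\kappa tJ_{m}\kappa'=0\}$ are invariant over $(\kappa,\kappa')$ and form an ascending chain. By Corollary \ref{chain}(ii) their union is a single $H_{m}$. If there is no $s$ as required, then $S\subseteq H_{m}$, and so $\kappa MJ_{m}\kappa'=0$. But $MJ_{m}$ is a nonzero invariant ideal by (b), a contradiction. The argument for $s'$ is symmetric.
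\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
We derive a contradiction from the existence of $R$. Let $K$ be the algebraic closure of $\Fp$. On the ring $K\otimes R$ (tensor product over $\Fp$), $\Gamma$ acts through the second factor and $Gal(K/\Fp)$ through the first. Given $y,z\in R$ and $\lambda\in K$, call $P\in K\otimes R$ a {\em right $\lambda$-vector} of $(y,z)$ if $yP=\lambda zP$. Call $Q\in K\otimes R$ a {\em left $\lambda$-vector} if $Qy=\lambda Qz$. Computing $QyP$ in two ways, we see:

\vspace{2mm}
\noindent
$(**)$ if $Q$ is a left $\lambda$-vector, $P$ is a right $\mu$-vector and $\lambda\neq\mu$, then $QzP=0$.

\vspace{2mm}
For $j<\omega$ let $E_{j}\subseteq K$ be the extension of $\Fp$ of degree $j+1$, and fix $\lambda_{j}$ with $E_{j}=\Fp(\lambda_{j})$.

\vspace{2mm}
\noindent
{\bf Claim.} There are $y_{j},z_{j}\in R_{j}$ and $P_{j},Q_{j}\in E_{j}\otimes R$, for $j<\omega$, such that
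\begin{enumerate}
\item[(I)] $P_{j}$ is a right, and $Q_{j}$ a left, $\lambda_{j}$-vector of $(y_{j},z_{j})$,
\item[(II)] $Q_{j}z_{j}P_{j}\neq 0$,
\item[(III)] $y_{i}P_{j}=z_{i}P_{j}=Q_{j}y_{i}=Q_{j}z_{i}=0$ whenever $i<j$.
\end{enumerate}

\noindent
{\em Proof of the Claim.} We construct good pairs $(\kappa_{j},\kappa'_{j})$ along the way, starting from $(1,1)$. Suppose $(\kappa_{j},\kappa'_{j})$ is given, and let $d=j+1$. By Lemma \ref{split}, (d), and four applications of Lemma \ref{good}, there are $a,b\in S_{d}$ and null elements $k_{j},k'_{j}$ such that
$$(\kappa_{j+1},\kappa'_{j+1})=(\kappa_{j}\,a\,k_{j},\ k'_{j}\,b\,\kappa'_{j})$$
is good. As $R_{j}$ is a nonzero invariant ideal, there is $t\in R_{j}$ with $\kappa_{j+1}t\kappa'_{j+1}\neq 0$. Put $w=k_{j}tk'_{j}$. Let $u_{r},v_{r}$ witness that $a\in S_{d}$, and let $u'_{r},v'_{r}$ witness that $b\in S_{d}$.

Let $C=(C_{rl})$ be the $d\times d$ companion matrix of the minimal polynomial of $\lambda_{j}$ over $\Fp$. It is diagonalizable over $E_{j}$. So there are a column $\xi$ and a row $\eta$ over $E_{j}$ with $C\xi=\lambda_{j}\xi$, $\eta C=\lambda_{j}\eta$ and $\eta\xi=1$. Define
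$$y_{j}=\sum_{r,l}C_{rl}\,v_{r}wu'_{l},\qquad z_{j}=\sum_{r}v_{r}wu'_{r},$$
$$P_{j}=\sum_{l}\xi_{l}\,v'_{l}\kappa'_{j},\qquad Q_{j}=\sum_{r}\eta_{r}\,\kappa_{j}u_{r}.$$
Then $y_{j},z_{j}\in R_{j}$, and
$$y_{j}P_{j}=\sum_{r}(C\xi)_{r}\,v_{r}wb\kappa'_{j}=\lambda_{j}z_{j}P_{j},$$
$$Q_{j}y_{j}=\sum_{l}(\eta C)_{l}\,\kappa_{j}awu'_{l}=\lambda_{j}Q_{j}z_{j},$$
$$Q_{j}z_{j}P_{j}=(\eta\xi)\,\kappa_{j}awb\kappa'_{j}=\kappa_{j+1}t\kappa'_{j+1}\neq 0.$$
This gives (I) and (II). If $i<j$, then $y_{i}$ and $z_{i}$ lie in $(k_{i})\cap(k'_{i})$, while $\kappa_{j}\in(k_{i})$ and $\kappa'_{j}\in(k'_{i})$. As $k_{i}$ and $k'_{i}$ are null, (III) follows. The Claim is proved.

\vspace{2mm}
The pairs $(y_{j},z_{j})$ converge to $(0,0)$. Apply Lemma \ref{absorb} to them, with no parameters, to get $n$ and $I$, and put $(y,z)=\sum_{i\in I}(y_{i},z_{i})$. For each $j\geq n$ there is $\gamma_{j}\in\Gamma$ taking $(y+y_{j},z+z_{j})$ to $(y,z)$. By (I) and (III), $P_{j}$ and $Q_{j}$ are $\lambda_{j}$-vectors of $(y+y_{j},z+z_{j})$, and $(z+z_{j})P_{j}=z_{j}P_{j}$. So $P^{*}_{j}=\gamma_{j}(P_{j})$ and $Q^{*}_{j}=\gamma_{j}(Q_{j})$ are right and left $\lambda_{j}$-vectors of the {\em fixed} pair $(y,z)$, and they satisfy
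$$Q^{*}_{j}zP^{*}_{j}\neq 0,\qquad zP^{*}_{j}\in E_{j}\otimes R_{j}.$$
For $j\geq n$ define
$$g_{j}=\sum_{\sigma\in Gal(E_{j}/\Fp)}z\,\sigma(P^{*}_{j}),$$
$$H_{j}=\{h\in R:Qh=0\mbox{ for every left $\lambda_{j}$-vector $Q$ of $(y,z)$}\}.$$
The element $g_{j}$ lies in $E_{j}\otimes R_{j}$ and is fixed by the Galois group, so $g_{j}\in R_{j}$. Hence $g_{j}\to 0$. Each $H_{j}$ is an additive subgroup, invariant over $(y,z)$.

Now $\sigma(P^{*}_{i})$ is a right $\sigma(\lambda_{i})$-vector of $(y,z)$, and $\sigma(\lambda_{i})=\lambda_{j}$ only when $i=j$ and $\sigma$ is the identity. By $(**)$ we get $g_{i}\in H_{j}$ for $i\neq j$, and also $Q^{*}_{j}g_{j}=Q^{*}_{j}zP^{*}_{j}\neq 0$. Thus
$$g_{i}\in H_{j}\leftrightarrow i\neq j$$
for all $i,j\geq n$. This contradicts Corollary \ref{chain}(i).
\end{proof}

We turn to groups, beginning with the metabelian case.

\begin{Lemma}\label{metabelian} Let $G$ be a small profinite group, and let $A$ be a closed invariant normal subgroup such that $A$ and $G/A$ are abelian. Then $AG_{m}$ is nilpotent for some $m$.
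\end{Lemma}
\begin{proof} Write $A$ additively, and put $A_{n}=A\cap G_{n}$. The endomorphisms of $A$ preserving every $A_{n}$ form a closed subring of $\prod_{n}End(A/A_{n})$. Let $E$ be the closed subring of it generated by the maps $e_{g}:a\mapsto[a,g]=a^{g}-a$, for $g\in G$. As $G/A$ is abelian, $E$ is commutative. As $\gamma e_{g}\gamma^{-1}=e_{\gamma(g)}$, the group $\Gamma$ acts on $E$ by conjugation.

Fix $v\in A$. Let $R=E/\{e:ev=0\}$, and let $R_{n}$ be the image of $\{e:ev\in A_{n}\}$. Then $R$ is a profinite ring, and the $R_{n}$ are open ideals with trivial intersection. The group $\Gamma_{v}$ acts on $R$ by ring automorphisms preserving each $R_{n}$, and $e\mapsto ev$ is a $\Gamma_{v}$-equivariant injection of $R$ into $A$. So $R$ is small. By Theorem \ref{main}(1), the $(m+1)$st power of $R_{m}$ is zero for some $m$. If $g\in G_{m}$ then $e_{g}v\in A_{m}$, so the image of $e_{g}$ lies in $R_{m}$. Hence $v$ belongs to
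$$B_{m}=\{a\in A: e_{g_{0}}\cdots e_{g_{m}}a=0\mbox{ for all }g_{0},\ldots,g_{m}\in G_{m}\}.$$

As $v$ was arbitrary, $A$ is the union of the $B_{m}$, which form an ascending chain of invariant subgroups. By Corollary \ref{chain}(ii), $A=B_{m}$ for some $m$. Since $A$ is abelian and contains the derived subgroup of $AG_{m}$, the group $AG_{m}$ is nilpotent of class at most $m+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
The closure of a solvable subgroup of finite index is solvable and contains some $G_{m}$. So we may assume that $G$ is solvable, and argue by induction on its derived length. The abelian case is trivial.

The closure $\overline{G'}$ of the derived subgroup is small and has smaller derived length. By induction $\overline{G'}\cap G_{m}$ is nilpotent for some $m$. Replacing $G$ by $G_{m}$, we may assume that $N=\overline{G'}$ is nilpotent. Apply Lemma \ref{metabelian} to the small group $G/\overline{N'}$ and its subgroup $N/\overline{N'}$. We obtain an open subgroup $H\supseteq N$ such that $H/\overline{N'}$ is nilpotent.

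In each finite quotient $H/(H\cap G_{n})$, the image of $\overline{N'}$ is the derived subgroup of the image of $N$. By Fact \ref{classical}(iv) these quotients are nilpotent of class bounded independently of $n$. So $H$ is nilpotent.
\end{proof}

\begin{Remark} (i) In the ring case we applied Lemma \ref{absorb} only to pairs with no parameters and to singletons with at most two parameters. So countably many orbits on $R^{3}$ suffice. Lemma \ref{metabelian} adds the one parameter $v$, so for groups countably many orbits on $G^{4}$ suffice.
\newline
(ii) The requirement that $\Gamma$ preserve the $G_{n}$ cannot be dropped. The full automorphism groups of the metabelian group $Sym(3)^{\omega}$ and of the ring ${\mathbb F}_{2}^{\omega}$ have countably many orbits on each finite power, since coordinate permutations already do. Neither satisfies the conclusion of Theorem \ref{main}.
\newline
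(iii) The earlier bounds on the nil exponent do not by themselves give nilpotency. The augmentation ideal of the completed group algebra of $({\mathbb Z}/2{\mathbb Z})^{\omega}$ over ${\mathbb F}_{2}$ satisfies $x^{2}=0$, and has no open nilpotent ideal.
\end{Remark}

\vspace{3mm}

We end with what is left of Newelski's conjecture. By Theorem \ref{main} it is now equivalent to (A) together with (C), and its analogue for rings is reduced to nilpotent rings. Our argument says nothing about (C), because it relies on arbitrarily long nonzero products. For (A), the difficulty is that the parameters $y,z$ must be coded by a tuple from the group. In Lemma \ref{metabelian} this was possible because a cyclic module over a commutative ring is itself a ring, and we see no substitute in a nonsolvable group. Groups of prime exponent are a natural first case.

\begin{Problem} Is every small profinite group of prime exponent nilpotent-by-finite?
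\end{Problem}

\begin{thebibliography}{99}
\bibitem{AM} R. Archer and D. Macpherson, Soluble omega-categorical groups, Math. Proc. Cambridge Philos. Soc., 121 (1997), 219--227.
\bibitem{BS} J. T. Baldwin and J. Saxl, Logical stability in group theory, J. Austral. Math. Soc., 21 (1976), 267--276.
\bibitem{Cherlin} G. Cherlin, On $\aleph_{0}$-categorical nilrings, Algebra Universalis, 10 (1980), 27--30; II, J. Symbolic Logic, 45 (1980), 291--301.
\bibitem{DDT} C. d'Elb\'ee, Y. Davoust and J. Tindzogho Ntsiri, A Dubnov-Ivanov-Nagata-Higman theorem for $NIP$ nilrings, arXiv:2610.03845.
\bibitem{DK} J. Dobrowolski and K. Krupi\'nski, Locally finite profinite rings, J. Algebra, 401 (2014), 161--178.
\bibitem{Hall} P. Hall, Some sufficient conditions for a group to be nilpotent, Illinois J. Math., 2 (1958), 787--801.
\bibitem{HP} M. Haskel and A. Pillay, On maximal stable quotients of definable groups in $NIP$ theories, J. Symbolic Logic, 83 (2018), 117--122.
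\bibitem{Kaplansky} I. Kaplansky, Topological rings, Amer. J. Math., 69 (1947), 153--183.
\bibitem{Krupinski} K. Krupi\'nski, On $\omega$-categorical groups and rings with $NIP$, Proceedings AMS, 140 (2012), 2501--2512.
\bibitem{KW} K. Krupi\'nski and F. O. Wagner, Small profinite groups and rings, J. Algebra, 306 (2006), 494--506.
\bibitem{KW2} K. Krupi\'nski and F. O. Wagner, Small, $nm$-stable compact $G$-groups, Israel J. Math., 194 (2013), 907--933.
\bibitem{Levitzki} J. Levitzki, A theorem on polynomial identities, Proceedings AMS, 1 (1950), 334--341.
\bibitem{Newelski} L. Newelski, Small profinite groups, J. Symbolic Logic, 66 (2001), 859--872.
\bibitem{Regev} A. Regev, Existence of identities in $A\otimes B$, Israel J. Math., 11 (1972), 131--152.
\bibitem{Shelah} S. Shelah, Minimal bounded index subgroup for dependent theories, Proceedings AMS, 136 (2008), 1087--1091.
\bibitem{Wagner} F. O. Wagner, Small profinite $m$-stable groups, Fund. Math., 176 (2003), 181--191.
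\end{thebibliography}
\end{document}
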